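\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\1{\mathbf 1}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\te{\theta}
\newcommand\om{\omega}
\newcommand\cf{\curlywedge}
\newcommand\DL{\mathsf{DL}}
\newcommand\Ex{\mathsf E}
\newcommand\Prb{\mathsf{Pr}}
\newcommand\hor{\mathfrak h}
\newcommand\up{\mathfrak u}
\newcommand\dn{\mathfrak d}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\cV{\mathcal V}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\wh{\widehat}
\numberwithin{equation}{section}
\newtheoremstyle{st}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{.}{ }
 {\thmnumber{(#2)}\thmname{ #1}}
\theoremstyle{st}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
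\newtheorem{cor}[equation]{Corollary}

\begin{document}
\title[Horocyclic products of trees]{Green kernel asymptotics and the full Martin boundary for random walks on horocyclic products of any number of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nearest neighbour random walk with arbitrary drift on the horocyclic product $\DL(q_1,\dots,q_d)$ of $d\ge2$ homogeneous trees. We find the exact asymptotics of its Green kernel in all directions, and the full Martin compactification. Without drift, the asymptotics are given by a mixed derivative of the Brownian Green function of a simplex, and the Martin compactification is the geometric one only for $d=2$. With drift, they are governed by billiard paths that visit all faces of the simplex. The case $d=2$ is due to {\sc Brofferio and Woess}.
\end{abstract}
\maketitle

\section{Introduction}

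Imagine $d\ge2$ bottomless stacks of chips, where the chips of the $i$-th stack come in $q_i\ge2$ colours. In one move, a pair $i\ne j$ is drawn with probability $\al_{ij}>0$, the top chip of stack $j$ is discarded, and a chip of random colour is put on stack $i$. The states of one stack form a homogeneous tree. The states of the whole system form the \emph{horocyclic product} $\DL(q_1,\dots,q_d)$, studied by {\sc Bartholdi, Neuhauser and Woess} \cite{BNW}. If all $q_i$ equal $q$, this is a Cayley graph of the lamplighter group $\Z_q\wr\Z$ when $d=2$, and of Baumslag's finitely presented metabelian group when $d=3$.

We study the \emph{Green kernel} $G(x,y)=\sum_np^{(n)}(x,y)$ of this random walk and the \emph{Martin kernel} $K(x,y)=G(x,y)/G(o,y)$. The \emph{Martin compactification} is the smallest one on which all $K(x,\cdot)$ are continuous; see {\sc Woess} \cite{Wb}. To determine it, one must find all limits of $K(\cdot,y)$ as $y\to\infty$ and decide which of them coincide.

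For $d=2$, the minimal harmonic functions were found by {\sc Woess} \cite{Wo}. {\sc Brofferio and Woess} \cite{BW1} then obtained the asymptotics of $G$ in all directions and the Martin compactification, and in \cite{BW2} the minimal harmonic functions of semi-isotropic walks. For general $d$, the Poisson boundary is identified in \cite{BNW}. Here we extend the main theorems of \cite{BW1} to every $d$ and all weights $\al_{ij}$. We know of no earlier result of that kind for $d\ge3$, even for simple random walk.

To get from $x$ to $y$, every stack has to be dug down to the deepest chip where the two states differ. Thus the vector of heights must visit all $d$ faces of a simplex; this is made precise in \S\ref{geo}. As in \cite{BW1}, we cut the path at these visits. For $d=2$ the simplex is an interval and the gambler's ruin formula applies. For $d\ge3$ there is no such formula in general, the faces meet, and the endpoints may approach their intersections at any speed.

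In \S\ref{simplex} we prove the uniform estimates for the killed height process that we need. Related results are due to {\sc Varopoulos} \cite{Va}, {\sc Diaconis, Houston-Edwards and Saloff-Coste} \cite{DHS}, {\sc Denisov and Wachtel} \cite{DW2}, {\sc Duraj, Raschel, Tarrago and Wachtel} \cite{DRTW} and {\sc Ignatiouk-Robert} \cite{IR}. The method of waiting until the walk is far from the boundary and then coupling it with Brownian motion is taken from {\sc Denisov and Wachtel} \cite{DW1}.

The Green kernel asymptotics are Theorem \eqref{main} in \S\ref{green}. The key step is that the faces are visited far from their intersections. In \S\ref{martin}, Theorem \eqref{mart} describes the Martin compactification. Two new features appear. Without drift, it is strictly larger than the geometric compactification as soon as $d\ge3$. With drift, a single boundary point can be a mixture of $d!$ exponentials. Positive eigenfunctions are treated in \S\ref{eigen}, and \S\ref{open} says what is left open.

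\section{The geometry of horocyclic products}\label{geo}

Let $[d]=\{1,\dots,d\}$. For $i\in[d]$, let $\T^i$ be the tree of degree $q_i+1$, with root $o_i$, end compactification $\wh\T^i$ and a fixed end $\om_i$. Write $x_i^-$ for the neighbour of $x_i$ towards $\om_i$, and $x_i\cf y_i$ for the vertex where the geodesics from $x_i$ and $y_i$ to $\om_i$ merge. Let $\up(x_i,y_i)$ and $\dn(x_i,y_i)$ be the distances of that vertex from $x_i$ and $y_i$. The level sets of the height $\hor(x_i)=\dn(o_i,x_i)-\up(o_i,x_i)$ are the horocycles. Put $\hor(x)=(\hor(x_i))_{i\in[d]}$, $E=\{z\in\R^d:\sum z_i=0\}$ and
$$
\DL=\{x=x_1\cdots x_d\in\T^1\times\dots\times\T^d:\hor(x)\in E\}.
$$
Given $\al_{ij}>0$ ($i\ne j$) with sum $1$, the random walk is defined by
$$
p(x,y)=\al_{ij}/q_i\quad\text{if } y_i^-=x_i,\ y_j=x_j^-,\ y_k=x_k\ (k\ne i,j).
$$
Simple random walk is the case where $\al_{ij}$ is proportional to $q_i$.

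We write $\N=\{1,2,\dots\}$, $\1=(1,\dots,1)$, $|w|=\sum|w_i|$, $\de(w)=\min w_i$ and $q^k=\prod q_i^{k_i}$. The $e_i$ are the unit vectors, and $w_I$ is the restriction of $w$ to $I\subset[d]$. The relative position of $x,y$ is recorded by $u,v\in\N^d$, where
$$
u_i=1+\up(x_i,y_i),\qquad v_i=1+\dn(x_i,y_i),\qquad s=|u|=|v|.
$$
The distance between $x$ and $y$ tends to infinity if and only if $s$ does.

Give the step $e_i-e_j$ weight $\al_{ij}$, and a lattice path the product of the weights of its steps. For $M\subset[d]$, let $F_M(u,v)$ be the total weight of the paths in $\N^d$ from $u$ to $v$ whose $i$-th coordinate takes the value $1$ for each $i\in M$. It is $0$ unless $u,v\in\N^d$. Put $F=F_\emptyset$ and
$$
\nabla_if(u,v)=f(u,v)-f(u-e_i,v-e_i),\qquad
D_if(u,v)=\sum_{k\ge0}q_i^{-k}\,\nabla_if(u+ke_i,v+ke_i).
$$
Products over $i\in A$ are denoted $\nabla_A$ and $D_A$. Clearly $F_M=\nabla_MF$.

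\begin{lem}\label{exact}
$\displaystyle G(x,y)=\sum_{k\ge0}q^{\1-v-k}F_{[d]}(u+k,v+k)$, the sum being over $k\in\Z^d$.
\end{lem}

\begin{proof}
Condition on the path of the heights, translated so as to start at $u$. Let $1-k_i$ be the minimum of its $i$-th coordinate. The walk can end at $y$ only if this path ends at $v$ and $k\ge0$. In that case, in $\T^i$ it has climbed to the $k_i$-th ancestor of $x_i\cf y_i$. Its final position is equidistributed among the $q_i^{v_i-1+k_i}$ descendants of that ancestor on the horocycle of $y_i$, independently for different $i$. Now translate the path by $k$.
\end{proof}

\section{Random walk with drift in a simplex}\label{simplex}

A sequence of pairs $(u,v)$ with $s\to\infty$ has \emph{type} $(I,J)$ if $u_I$ and $v_J$ are constant and all other coordinates tend to infinity. Then $I,J\ne[d]$. We suppress the sequence index. Every sequence has a subsequence with a type, so limit theorems proved for all types yield uniform estimates. The symbol $O(R^{-\infty})$ means $O(R^{-n})$ for every $n$.

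\smallskip
{\bf Tilting.} Let $S_t$ jump by $e_i-e_j$ at rate $\al_{ij}$. Then $F$ is the Green kernel of $S$ killed outside $\N^d$. The walk \emph{tilted} by $\te\in\R^d$ has rates $\al_{ij}e^{\te_i-\te_j}$. Put
$$
\varphi(\te)=\sum_{i\ne j}\al_{ij}e^{\te_i-\te_j}-1,\qquad
r_i^+(\te)=\sum_{j\ne i}\al_{ij}e^{\te_i-\te_j},\qquad
r_i^-(\te)=\sum_{j\ne i}\al_{ji}e^{\te_j-\te_i}.
$$
The tilted walk has drift $a(\te)=\varphi'(\te)=r^+-r^-$ and covariance $\Sigma(\te)=\varphi''(\te)$. Note that $\Sigma_{ii}=r_i^++r_i^-$ and $\Sigma_{ij}<0$ for $i\ne j$. We regard $\te$ modulo $\R\1$. All tilts below stay in a compact set, on which the estimates are uniform.

Let $\Theta=\{\varphi=0\}$. The walk is \emph{centred} if $a(0)=0$. Then $\Theta=\{0\}$, and we put $\te(z)=0$ for all $z$. Otherwise $\Theta$ bounds a strictly convex body, and each $z\in E\setminus\{0\}$ is uniquely of the form $z=T(z)\,a(\te(z))$ with $\te(z)\in\Theta$ and $T(z)>0$. In both cases put $\|z\|=\te(z)\cdot z=\max_{\te\in\Theta}\te\cdot z$.

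Besides the local limit theorem, we use the coupling of {\sc Koml\'os, Major and Tusn\'ady} \cite{KMT}. A compensated Poisson process on $[0,n]$ can be coupled with a Brownian motion so that their uniform distance exceeds $C\log n+t$ with probability at most $Ce^{-ct}$. The same holds for the centred counting function of $n$ independent uniform points and $\sqrt n$ times a Brownian bridge.

\smallskip
{\bf Brownian survival probabilities.} Let $B$ be Brownian motion in $E$ with covariance $\Sigma(\te)$. For $w,b\in(0,\infty)^d$ put
$$
\Phi(w,b)=\Prb[\,w+bt+B_t>0\ \text{for all } t\ge0\,],\qquad \Psi_\te(u,v,T)=\Phi(u,v/T).
$$
The function $\Phi$ is positive and increasing, and it is log-concave in $w$ by {\sc Pr\'ekopa} \cite{Pr}. Scaling gives $\Phi(\mu w,b)=\Phi(w,\mu b)$. By a time change, $\Psi$ is the probability that $u+(v-u)t/T$ plus a Brownian bridge of duration $T$ stays positive. It is therefore symmetric in $u,v$. We do not require $|u|=|v|$ here.

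\begin{lem}\label{doubling}
For $\ep>0$ there is $\kappa$ such that the following hold if $|w||b|\ge\ep$.

{\rm(a)} $\Phi(\mu w,b)\le\mu^\kappa\Phi(w,b)$ for all $\mu\ge1$.

{\rm(b)} Put $\Phi_i(w)=\Phi(w,b)/(1-e^{-2w_ib_i/\Sigma_{ii}})$. If $w'$ differs from $w$ only in the $i$-th coordinate, then
$\Phi_i(w')\le\bigl(1+|w_i-w_i'|/\min_{j\ne i}w_j\bigr)^\kappa\,\Phi_i(w)$.
\end{lem}

\begin{proof}
(a) We omit $b$ from the notation. It suffices to prove, for each $i$,
\begin{equation}\label{d1}
\Phi(w+w_ie_i)\le C\,\Phi(w).
\end{equation}
Indeed, then $\Phi(w)\le C\Phi(w/2)$, and concavity bounds the derivative of $\log\Phi(\mu w)$ at $\mu=1$. We first deduce \eqref{d1} from
\begin{equation}\label{d2}
\Phi(w+r\1)\le C\,\Phi(w)\qquad(0<r\le\de(w)).
\end{equation}

The process conditioned to stay positive has the additional drift $\Sigma\operatorname{grad}\log\Phi$. Drive two copies $X^1,X^2$, started at points with the same sum, by the same Brownian motion. By concavity, the $\Sigma^{-1}$-norm of $X^1-X^2\in E$ does not increase. Start them at
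$$
w^1=w+w_ie_i\quad\text{and}\quad w^2=w^1+r(\1-de_k),
$$
where $w^1_k$ is the largest coordinate of $w^1$, and $r=cw_i$. For small $c$ we have $|X^1-X^2|\le w_i/4$ at all times. Hence, with $w^3=w^2-\frac54w_ie_i$,
$$
\frac{\Phi(w)}{\Phi(w^1)}=\Prb[X^1_i>w_i\text{ always}]
\ge\Prb[X^2_i>\tfrac54w_i\text{ always}]=\frac{\Phi(w^3)}{\Phi(w^2)}.
$$
Since $\de(w^3)\ge r$, a bounded number of applications of \eqref{d2} bounds this from below.

To prove \eqref{d2}, fix $k$ and $t_0\asymp r^2$. With probability bounded below, each coordinate of $B_t$ stays within $r/2$ of that of $2r(t/t_0)(\1-de_k)$ until time $t_0$.

Suppose first that $r\ge c|w|$. Take $b_k$ maximal, so that $b_k\ge c'/r$, and $t_0$ with $b_kt_0\ge2dr$. On the above event the process survives and ends above $w+r\1$. This proves \eqref{d2} in this range, and hence \eqref{d1} whenever $w_i\ge|w|/2d$.

If $r\le|w|/4d^2$, take $w_k$ maximal and $t_0=r^2$. The process survives and ends above $w'=w+r\1-2dre_k$. As $w'_k\ge\max\{2dr,|w'|/2d\}$, the known case of \eqref{d1} gives $\Phi(w+r\1)\le C\Phi(w')\le C'\Phi(w)$.

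(b) $\Phi_i$ is the probability of survival given that the $i$-th coordinate stays positive. Couple the conditioned $i$-th coordinates synchronously; their difference moves monotonically towards $0$. Each $B^j$ equals $(\Sigma_{ij}/\Sigma_{ii})B^i$ plus a process independent of $B^i$, and $|\Sigma_{ij}|\le\Sigma_{ii}$. So the other coordinates differ by at most $|w_i-w_i'|$, and (a) applies.
\end{proof}

Thus, for $T\le|u||v|/\ep$, multiplying $T$ or the coordinates of $u,v$ by factors close to $1$ multiplies $\Psi$ by a factor close to $1$. Also
\begin{equation}\label{low}
\Psi(u,v,T)\ge T^{-\kappa}\Phi(\1,\1)\qquad(u,v\ge\1,\ T\ge1).
\end{equation}
By (b), $\Psi/u_i$ has a positive limit as $u_i\to0$, and likewise at $v$. If $u$, $v$ or both have one vanishing coordinate, $\Psi'$ denotes this normal derivative, taken at both ends if necessary.

\smallskip
{\bf Harmonic functions in orthants.} Let $I\ne[d]$ and $a_I(\te)\ge0$. In the next lemma, functions depend only on the $I$-coordinates and vanish outside $(0,\infty)^I$. For any process, $\sigma_R$ is the first time at which the minimum of these coordinates is not in $(0,R)$. If $I=\emptyset$, both functions below equal $1$.

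\begin{lem}\label{profile}
{\rm(a)} Up to a factor, there is a unique positive, increasing, log-concave function $\cV=\cV_{I,\te}$ that satisfies $\cV(\mu w)\le\mu^\kappa\cV(w)$ for some $\kappa$ and all $\mu\ge1$, and is invariant for $a(\te)t+B_t$ killed outside $(0,\infty)^I$.

{\rm(b)} Let the covariance tend to $\Sigma(\te)$, and let $|w||b|\ge\ep$. Suppose that $w_I$ has a positive limit, $b_I\to a_I(\te)$, and that $w_j\to\infty$, $b_j=o(w_j)$ for $j\notin I$. Then $\Phi(w+k,b)/\Phi(w,b)\sim\cV(w+k)/\cV(w)$, locally uniformly where $(w+k)_I>0$.

{\rm(c)} For the tilted walk and $w\in\N^I$, the limit $V_{I,\te}(w)=\lim_n\Ex_w\cV(S_{\sigma_{2^n}})$ exists. It is harmonic for the killed walk, $V\asymp\cV$, and $V/\cV\to1$ as $\de(w)\to\infty$.
\end{lem}

\begin{proof}
At time $CR^2$, each coordinate lies in a given interval of length $R$ with probability at most $1/2d$. Hence, for the walk and for Brownian motion,
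\begin{equation}\label{tail}
\Prb[\sigma_R>tR^2]\le Ce^{-ct}.
\end{equation}

(a), (b) By Lemma \eqref{doubling}, the ratios in (b) are locally equicontinuous. Their subsequential limits have the properties in (a), with $\kappa$ as in that lemma; invariance follows by dominated convergence. So only uniqueness remains. Let $\cV_1,\cV_2$ be two such functions and $f=\cV_1/\cV_2$. Couple the $\cV_2$-transformed processes $X,X'$ from $w,w'$ synchronously, so that $|X-X'|\le C|w-w'|$. By \eqref{tail} and polynomial growth, $\sigma=\sigma_R(X)$ is finite and $f(w)=\Ex f(X_\sigma)$. Since $f(X')$ is a positive martingale,
$$
f(w)\le(1+O(1/R))\,\Ex f(X'_\sigma)\le(1+O(1/R))f(w').
$$
Thus $f$ is constant.

(c) Start $S$ at $w$ with $\de(w)\ge R$. Apply \cite{KMT} to the Poisson processes that count the jumps of each kind. Outside an event of probability $O(R^{-\infty})$,
\begin{equation}\label{sandwich}
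(1-R^{-1/2})w+at+B_t\le S_t\le(1+R^{-1/2})w+at+B_t\qquad(t\le R^3).
\end{equation}
As $\cV(w')\le(1+|w'-w|)^\kappa\cV(w)$, Cauchy--Schwarz shows that the exceptional event contributes $O(R^{-\infty})\cV(w)$. Monotonicity and invariance give
$$
\Ex_w[\cV(S_t);\text{ not killed}]=(1+O(R^{-1/2}))\,\cV(w)\qquad(t\le R^3).
$$
Use this at $w$ with $t=R^3$, and at $S_{\sigma_{2R}}$ with $t=R^3-\sigma_{2R}$. By \eqref{tail} we obtain
\begin{equation}\label{scale}
\Ex_w\cV(S_{\sigma_{2R}})=(1+O(R^{-1/2}))\,\cV(w).
\end{equation}
These errors are summable over dyadic $R$, so the limit exists and $V/\cV\to1$. Harmonicity follows by conditioning on the first jump. Finally, $\Ex_w\cV(S_{\sigma_R})\asymp\cV(w)$ for fixed $R$: the upper bound follows from \eqref{tail}, and the lower one by letting the $I$-coordinates only increase.
\end{proof}

We fix a normalization of each $\cV_{I,\te}$. The functions belonging to the time-reversed tilted walk are $\wh\cV_{J,\te}$ and $\wh V_{J,\te}$; they are defined if $a_J(\te)\le0$. Three cases will be used.

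If $a_I>0$, then $\cV$ and $V$ are, up to a common factor, the probabilities of never leaving the orthant.

If $a_I=0$, uniqueness makes $\cV$ homogeneous, so it is the classical positive harmonic function of a cone. For $|I|\ge2$ the cone is smaller than a half-space, so the degree $\gamma_I$ exceeds $1$. By Hopf's lemma,
\begin{equation}\label{hopf}
V(w)\asymp r^{\gamma_I-1}\quad\text{if one coordinate is $1$ and the others lie in $[r,2r]$.}
\end{equation}

If $I=\{i\}$, the gambler's ruin formula gives
\begin{equation}\label{onewall}
V(1)/\cV'(0)=\Sigma_{ii}/2r_i^+,\qquad \wh V(1)/\wh\cV'(0)=\Sigma_{ii}/2r_i^-.
\end{equation}

\smallskip
{\bf Bridges.} Let $\mathsf p(u,v,T)$ be the probability that $S$ stays in $\N^d$, given $S_0=u$ and $S_T=v$. It is not affected by tilting.

\begin{pro}\label{bridge}
Let $(u,v)$ have type $(I,J)$. Suppose that $T\to\infty$, $T\le s^2/\ep$, $\te_n\to\te$ and $v-u-Ta(\te_n)=O(\sqrt T\log T)$. Then
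$$
\mathsf p(u,v,T)\sim\frac{V_{I,\te}(u)\,\wh V_{J,\te}(v)}{\cV_{I,\te}(u)\,\wh\cV_{J,\te}(v)}\,\Psi_{\te_n}(u,v,T).
$$
\end{pro}

\begin{proof}
Use the tilt $\vartheta=\te_n+O(T^{-1/2}\log T)$ for which $Ta(\vartheta)=v-u$. Then the condition $S_T=v$ has probability $\asymp T^{-(d-1)/2}$. By this and \eqref{low}, events of probability $O(T^{-\infty})$ can be ignored. Let $R_*$ be the least power of $2$ above $\log^3T$.

\emph{Step 1.} Suppose $\de(u),\de(v)\ge R_*$. The number of jumps of each kind is $T$ times its $\te_n$-rate, up to $O(\sqrt T\log T)$. Given these numbers, the jump times are independent and uniform. By \cite{KMT}, the bridge is within $O(\log^2T)$ of a Brownian bridge with covariance $\Sigma(\te_n)$. So Lemma \eqref{doubling} gives $\mathsf p\sim\Psi$.

\emph{Step 2.} In general, run the bridge from both ends until $\sigma_{R_*}$, now defined by all coordinates. By \eqref{tail}, we may assume that both pieces have duration at most $R_*^3$ and at most $R_*^4$ jumps. By the local limit theorem, their joint law then has density $1+o(1)$ with respect to independent copies of the tilted walk $S$ from $u$ and its reversal $\wh S$ from $v$. Step 1 applies to the middle piece. Hence
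$$
\mathsf p(u,v,T)\sim\Ex\,\Psi_{\te_n}(S_{\sigma_{R_*}},\wh S_{\sigma_{R_*}},T),
$$
where $\Psi$ counts as $0$ if a piece leaves $\N^d$.

\emph{Step 3.} Fix a positive $v'$ with $|v'-v|\le2R_*^4$, and put $b=v'/T$ and $h=\Phi(\cdot,b)$. This function is invariant for killed Brownian motion with drift $b$. For $|w-u|\le\sqrt T$ we have $b-a(\vartheta)=w/T+O(T^{-1/2})$. Therefore, for $R\le R_*$, \eqref{sandwich} holds with drift $b$ and covariance $\Sigma(\te_n)$, and the proof of \eqref{scale} applies to $h$. For each fixed dyadic $R$ we get
$$
\Ex_uh(S_{\sigma_{R_*}})=(1+O(R^{-1/2}))\,\Ex_uh(S_{\sigma_R})+O(T^{-\infty}).
$$
By Lemma \eqref{profile}(b), $\Ex_uh(S_{\sigma_R})/h(u)\to\Ex_u\cV(S_{\sigma_R})/\cV(u)$. Letting $R\to\infty$, we find that averaging over $S$ gives $\Psi(u,v',T)V(u)/\cV(u)$ asymptotically, uniformly in $v'$. Now treat $\wh S$ in the same way.
\end{proof}

{\bf The killed Green kernel.} On $E$ and its translates we use Lebesgue measure in the first $d-1$ coordinates; a star denotes restriction to these. In the non-centred case, {\sc Ney and Spitzer} \cite{NS} proved that the Green kernel of $S$ from $0$ to $z\to\infty$ is asymptotic to
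$$
\cN(z)=\frac{e^{-\|z\|}}{(2\pi T(z))^{(d-2)/2}\sqrt{\det\Sigma_*\,\langle a_*,\Sigma_*^{-1}a_*\rangle}},
$$
with $a,\Sigma$ taken at $\te(z)$. In the centred case, let $\mathsf n_T$ be the density of $B_T$. For $|u|=|v|=s$ and $z=v-u\neq0$ define
$$
\cF(u,v)=\begin{cases}\cN(z)\,\Psi_{\te(z)}(u,v,T(z))&\text{(non-centred case)},\\[3pt]
\int_0^\infty\mathsf n_T(z)\,\Psi_0(u,v,T)\,dT&\text{(centred case).}\end{cases}
$$
The second expression is the Green function of $B$ in the simplex. Replacing $\Psi$ by $\Psi'$ defines $\cF'$.

\begin{pro}\label{killed}
Let $(u,v)$ have type $(I,J)$, $|u-v|\to\infty$ and $\te(v-u)\to\te$. For $k,k'\in\Z^d$ with equal sums,
$$
\frac{F(u+k,v+k')}{\cF(u,v)}\to e^{\te\cdot(k-k')}\,\frac{V_{I,\te}(u+k)\,\wh V_{J,\te}(v+k')}{\cV_{I,\te}(u)\,\wh\cV_{J,\te}(v)}.
$$
The same holds with $\cF,\cV,\wh\cV$ in the numerators, locally uniformly in real $k,k'$ with $u+k,v+k'>0$. If $I=\{i\}$ and $u_i+k_i=0$, it holds with $\cF'$ and $\cV'(0)$, and likewise at $v$.
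\end{pro}

\begin{proof}
Put $z=v-u$ and $r=|z|$. We have $F(u,v)=\int\Prb_u[S_T=v]\,\mathsf p(u,v,T)\,dT$, and by \eqref{low},
\begin{equation}\label{Flow}
\cF(u,v)\ge cr^{-C}e^{-\|z\|}.
\end{equation}

\emph{Non-centred case.} Tilt by $\te(z)$. By Bernstein's inequality, the times with $|T-T(z)|>\sqrt r\log r$ contribute $O(r^{-\infty})e^{-\|z\|}$. Proposition \eqref{bridge} and \cite{NS} now give the claim for $k=k'=0$. Under a bounded shift, $\cN$ is multiplied by $e^{\te\cdot(k-k')}+o(1)$, and $\te(z)$ changes by $O(1/r)$. The latter moves the Brownian bridge by $O(r^{-1/2}\log r)$, outside an event of probability $O(r^{-\infty})$, and is therefore negligible. The other claims follow from Lemma \eqref{profile}(b), used at both ends, and Lemma \eqref{doubling}(b).

\emph{Centred case.} The times $T\le r^2/\log^2r$ contribute $O(r^{-\infty})$ to $F$, $\cF$ and $\cF'$. For large times put $A(u)=\Psi(u,s\1,s^2)$. By Lemma \eqref{doubling} and Proposition \eqref{bridge}, the killed discrete and Brownian kernels from $u$ at times $T\asymp s^2$ are at most $Cs^{1-d}A(u)$. They are at least $cs^{1-d}A(u)$ in the central part of the simplex. By Chapman--Kolmogorov, the kernels from $u$ to $v$ are therefore $\asymp s^{1-d}A(u)A(v)$ for $2s^2\le T\le3s^2$, and at most $Ce^{-cT/s^2}$ times this afterwards. So the times $T\ge s^2/\ep$ contribute a fraction $O(e^{-c/\ep})$. In the Brownian case this is uniform up to the boundary, and so it also holds for $\cF'$.

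In the remaining range, $\Prb_u[S_T=v]\sim\mathsf n_T(z)\sim\mathsf n_T(z+k'-k)$. Proposition \eqref{bridge} and the two lemmas apply uniformly there. Let $\ep\to0$.
\end{proof}

We shall also need the following bounds. Let $u,v\in\N^d$ with $\min\{\de(u),\de(v)\}\le C$. If $(u',v')$ is within bounded distance of $(u,v)$, then
\begin{equation}\label{compare}
F(u',v')\le C'F(u,v),\qquad \cF'(u',v')\le C'F(u,v).
\end{equation}
In the second bound, $u'$ or $v'$ lies on a face, the non-vanishing coordinates are at least $1$, and $|u'-v'|\ge1$. For large $|u-v|$, both bounds follow from the proposition and Lemma \eqref{doubling}(b). For bounded $|u-v|$, we have $F(u,v)\ge c$. The left hand sides are then bounded, because one coordinate is near the level at which it is killed: use the one-dimensional Green kernel for $F$, and Lemma \eqref{doubling}(b) with $\Phi_i\le1$ for $\cF'$.

\section{Green kernel asymptotics}\label{green}

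Let $(u,v)$ have type $(I,J)$. Put $M=[d]\setminus(I\cup J)$ and $m=|M|$. A \emph{tour} consists of an ordering $\tau=(i_1,\dots,i_m)$ of $M$ and points $z_1,\dots,z_m$ of the simplex $\{z\ge0,\ |z|=s\}$ with $z_{l,i_l}=0$. Put $z_0=u$, $z_{m+1}=v$ and
$$
\te_l=\te(z_{l+1}-z_l),\qquad L_\tau(z)=\sum_{l=0}^m\|z_{l+1}-z_l\|,\qquad
\de(z)=\min_{1\le l\le m,\ j\ne i_l}z_{l,j}.
$$
We call $L_\tau(z)$ the length of the tour. Define
\begin{equation}\label{H}
\cH(u,v)=\sum_\tau\int_{\de(z)\ge1}\ \prod_{l=1}^m\frac{\Sigma_{i_li_l}(\te_l)^2}{4r_{i_l}^-(\te_l)}\ \prod_{l=0}^m\cF'(z_l,z_{l+1})\,dz,
\end{equation}
where $dz_l$ is Lebesgue measure in $d-2$ of the coordinates on the face. If $M=\emptyset$, then $\cH=\cF$. Let $\nu_{u,v}$ be the law of $(\tau,\te_0)$ under the normalized integrand. The sequence is \emph{regular} if $\nu_{u,v}$ has a weak limit $\nu$. Every sequence with $s\to\infty$ has a regular subsequence.

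Reflection in the $i$-th face is the map $\mathsf R_i\te=\te+\log\bigl(r_i^-(\te)/r_i^+(\te)\bigr)e_i$. It preserves $\Theta$ and exchanges $r_i^+$ with $r_i^-$. We write
$$
\te^\tau=\mathsf R_{i_m}\cdots\mathsf R_{i_1}\te,\qquad\la=\te^\tau-\te\in\R^d.
$$
Thus $\la$ vanishes outside $M$. Finally, $(V\otimes\wh V)(u,v)=V(u)\wh V(v)$.

\begin{thm}\label{main}
Let the relative position $(u,v)$ of $x,y$ have type $(I,J)$.

{\rm(a)} If the sequence is regular, then $\nu$ has finite support, on which $\la\ge0$, and
$$
G(x,y)\sim q^{\1-v}\,\cH(u,v)\sum_{\tau,\te}\nu(\tau,\te)\,
\frac{D_{I\cup J}[V_{I,\te}\otimes\wh V_{J,\te^\tau}](u,v)}
{\cV_{I,\te}(u)\,\wh\cV_{J,\te^\tau}(v)\prod_{i\in M}(1-e^{-\la_i}/q_i)}.
$$
The sum is a positive constant.

{\rm(b)} If the walk is centred, then
$$
G(x,y)\sim q^{\1-v}\,\frac{D_{I\cup J}[V_{I,0}\otimes\wh V_{J,0}](u,v)}{\cV_{I,0}(u)\,\wh\cV_{J,0}(v)}\
\prod_{i\in M}\frac{q_i}{q_i-1}\Bigl(\frac{\partial}{\partial u_i}+\frac{\partial}{\partial v_i}\Bigr)\,\cF(u,v).
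$$
For $u=v$ the derivative is extended by continuity.

{\rm(c)} Let the walk be non-centred and $M\ne\emptyset$. Suppose that $u/s\to\bar u$ and $v/s\to\bar v$, with $\bar u_i\bar v_i>0$ for $i\in M$. Let $\Pi$ be the set of orderings of the shortest tours from $\bar u$ to $\bar v$. Then
\begin{multline*}
G(x,y)\sim q^{\1-v}\sum_{\tau\in\Pi}\frac{(2\pi)^{m(d-2)/2}}{\sqrt{\det L_\tau''(z)}}\,
\prod_{l=0}^m\cN(z_{l+1}-z_l)\\
\times\prod_{l=1}^m\frac{a_{i_l}(\te_l)\,(e^{\la_{i_l}}-1)}{1-e^{-\la_{i_l}}/q_{i_l}}\
D_{I\cup J}[V_{I,\te_0}\otimes\wh V_{J,\te_m}](u,v).
\end{multline*}
Here $z$ is the unique shortest tour from $u$ to $v$ with ordering $\tau$. The $\te_l$ and $\la=\te_m-\te_0$ are taken in the limit, and $V,\wh V$ are normalized as survival probabilities.
\end{thm}

For example, if $u/s$ and $v/s$ tend to interior points, then $q^vG(x,y)$ has order $s^{3-2d}$ in the centred case. With drift it has order $s^{1-d/2}e^{-\min L}$. For $d=2$ and $\al_{12}=1/2$ we have $V(n)=n$, and $\cF(u,v)=2u_1v_2/s$ when $u_1\le v_1$. Then (b) gives the driftless case of \cite[Theorem (4.2)]{BW1}.

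The proof starts with a geometric fact: it is shorter to visit several faces in two stages than at their intersection.

\begin{lem}\label{corner}
Let $N\ne[d]$ and $|N|\ge2$. Let $\te\ne\te'$ in $\Theta$ agree outside $N$, with $a_N(\te)\le0\le a_N(\te')$. Then there are $w,w'\in\Z^d\cap E$ with $\min\{w_j,w_j'\}=0$ for all $j\in N$ and
$$
\te'\cdot w'-\te\cdot w>\|w'-w\|.
$$
\end{lem}

\begin{proof}
Put $\mu=\te'-\te$. Integrating $\Sigma$ along the segment from $\te$ to $\te'$ gives
$$
0\le a_j(\te')-a_j(\te)=\sum_{i\ne j}c_{ij}(\mu_j-\mu_i)\qquad(j\in N)
$$
with $c_{ij}>0$. Since $\mu$ is not constant, its minimum is not attained in $N$. So $\mu_N>0$.

Split $N$ into non-empty sets $A$ and $A'$. Let $\xi$ equal $\te'$ on $A$ and $\te$ elsewhere. If $w_A=0$ and $w'_{A'}=0$, then $\te'\cdot w'-\te\cdot w=\xi\cdot(w'-w)$. So if the lemma fails, then $\xi\cdot z\le\|z\|$ on the cone $\{z\in E:z_A\ge0\ge z_{A'}\}$. By separation of convex sets, there is then $\zeta$ with
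$$
\varphi(\zeta)\le0,\qquad\zeta_A\ge\te'_A,\qquad\zeta_{A'}\le\te_{A'},\qquad\zeta=\te\ \text{outside }N.
$$
Exchanging $A$ and $A'$ gives $\zeta'$. Now $\max(\zeta,\zeta')\ge\te'$ and $\min(\zeta,\zeta')\le\te$, with equality outside $N$. By convexity and the signs of the drifts, $\varphi\ge0$ at both of these points. But the mixed second derivatives of $\varphi$ are negative, and $\zeta-\zeta'$ takes both signs. Hence
$$
0\ge\varphi(\zeta)+\varphi(\zeta')>\varphi(\max(\zeta,\zeta'))+\varphi(\min(\zeta,\zeta'))\ge0,
$$
a contradiction.
\end{proof}

In the next two propositions, $M$ may be any set disjoint from $I\cup J$. A \emph{lattice tour} is defined like a tour, but with $z_l\in\N^d$ and $z_{l,i_l}=1$. Its weight is $W(z)=\prod_{l=0}^mF(z_l,z_{l+1})$.

\begin{pro}\label{ridge}
Let $M\ne\emptyset$, and choose a lattice tour with probability proportional to $W$. Then $\de(z)\to\infty$ in probability. Every limit in law of $(\tau,\te_0,\dots,\te_m)$ satisfies $\te_l=\mathsf R_{i_l}\te_{l-1}$ and $a_{i_l}(\te_l)\ge0$. In the centred case, the same holds for the weight $W\de^{-\ep_0}$, with some $\ep_0>0$.
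\end{pro}

\begin{proof}
Pass to a subsequence and use Skorokhod's representation. We may then assume that, almost surely, $\tau$ and the $\te_l$ converge, and each $z_{l,j}$ and each $z_{l+1}-z_l$ is eventually constant or tends to infinity. The first and last of these differences tend to infinity.

A \emph{cluster} is a maximal run $z_l,\dots,z_{l'}$ at bounded mutual distance. Let $N\ne[d]$ be the set of coordinates that stay bounded on it; it contains $i_l,\dots,i_{l'}$. The \emph{shape} of the cluster consists of the ordering of these faces, the $N$-coordinates of its points, and their differences. There are countably many possibilities, so it suffices to work on an event $\Omega$ of positive probability where $l,l',N$ and the shape are fixed. Let $\te,\te'$ be the limits of $\te_{l-1},\te_{l'}$. Then $a_N(\te)\le0\le a_N(\te')$.

A \emph{modification} reorders the faces of the cluster and moves its points to fixed positions $w_l,\dots,w_{l'}$ relative to the old $z_l$. It is injective on the tours that have the given shape. By Proposition \eqref{killed}, it multiplies $W$ in the limit by $\Gamma_{\rm new}/\Gamma_{\rm old}$, where
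$$
\Gamma=e^{\te'\cdot w_{l'}-\te\cdot w_l}\,\wh V_{N,\te}(z_l)\,V_{N,\te'}(z_{l'})\prod_{l\le j<l'}F^N(z_j,z_{j+1})
$$
and $F^N$ is the Green kernel with only the $N$-coordinates constrained. For a family of modifications with disjoint images, Fatou's lemma gives
\begin{equation}\label{fatou}
\Ex\Bigl[\,\sum\Gamma_{\rm new}/\Gamma_{\rm old}\,;\ \Omega\Bigr]\le1.
\end{equation}

First take a single translation by $w\in\Z^d\cap E$ with $w_N=0$. We get $\Ex[e^{(\te'-\te)\cdot w};\Omega]\le1$ for every such $w$. Hence, almost surely on $\Omega$ and modulo $\1$, the tilts $\te$ and $\te'$ agree outside $N$. If $N=\{i\}$, then $\varphi(\te)=\varphi(\te')$ and the signs of the drifts force $\te'=\mathsf R_i\te$.

It remains to exclude $n=|N|\ge2$. Take one modification for each new shape. We show that $\sum\Gamma_{\rm new}=\infty$ almost everywhere on $\Omega$, which contradicts \eqref{fatou}.

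\emph{Case 1: $\te\ne\te'$.} Take $w,w'$ from Lemma \eqref{corner} and a point $z^*$ near the cluster with $z^*_N=\1$. Visit the faces with $w_i=0$ at $z^*+rw$, and then the others at $z^*+rw'$. By \eqref{Flow}, $\Gamma_{\rm new}$ grows exponentially in $r$. If one of the two points is not used, the exponent only increases, since $\te\cdot z,\te'\cdot z\le\|z\|$.

\emph{Case 2: $\te=\te'$.} Then $a_N(\te)=0$. Sum over all shapes with given $N$-coordinates. This replaces each $F^N$, together with its exponential factor, by the Green kernel $g$ of the $N$-coordinates of the tilted walk, killed outside $\N^N$.

Consider points with the required coordinate equal to $1$ and the other $N$-coordinates in $[r,2r)$. Between two of them, $g\ge cr^{-n}$. Indeed, at each time in $[r^2,2r^2]$ the walk is at the target, with the coordinates outside $N$ within $O(r)$ of their mean, with probability at least $cr^{-n}$. The bridge then survives with probability at least $cr^{-2}$, by Proposition \eqref{bridge} and Lemma \eqref{doubling}(b).

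The cluster has $k\le n$ points. By \eqref{hopf}, these shapes contribute at least
$$
c\,r^{k(n-1)}\,r^{-(k-1)n}\,r^{2\gamma_N-2}\ge c\,r^{2\gamma_N-2}.
$$
The sum over dyadic $r$ diverges.

In the centred case only Case 2 occurs. The factor $\de^{-\ep_0}$ costs at most $(2r)^{-\ep_0}$, so it suffices to take $\ep_0\le2\gamma_N-2$ for all $N$ with $|N|\ge2$.
\end{proof}

\begin{pro}\label{transfer}
Suppose that $\nu_{u,v}\to\nu$, and that $|u-v|\to\infty$ if $M=\emptyset$. Then $\la\ge0$ $\nu$-almost surely, and for $k,k'\in\Z^d$ with equal sums,
$$
\frac{F_M(u+k,v+k')}{\cH(u,v)}\to\int e^{\te\cdot k-\te^\tau\cdot k'}\,
\frac{V_{I,\te}(u+k)\,\wh V_{J,\te^\tau}(v+k')}{\cV_{I,\te}(u)\,\wh\cV_{J,\te^\tau}(v)}\,d\nu(\tau,\te).
$$
\end{pro}

\begin{proof}
For $M=\emptyset$ this is Proposition \eqref{killed}. Otherwise, cut each path at the first visits of the coordinates in $M$ to the value $1$. Then $F_M=\sum W^*(z)$ over lattice tours, with $W^*\le W$. The factor of $W^*$ that ends at $z_l$, $l\le m$, is
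$$
\sum_{j\ne i_l}\al_{ji_l}\,F(z_{l-1}-e,\ z_l+e_{i_l}-e_j-e),\qquad e=e_{i_l}+\dots+e_{i_m},
$$
and the last factor is $F(z_m,v)$.

Partition the domain of \eqref{H} into cells, each within bounded distance of its lattice tour, and of volume $1$ when $\de$ is large. Let $W^\circ(z)$ be the integral over the cell. By \eqref{compare}, $W^\circ\le CW$.

Now take lattice tours with $\de\to\infty$ whose tilts converge and obey the reflection law. At $z_l$ put
$$
i=i_l,\qquad r=r_i^-(\te_{l-1})=r_i^+(\te_l),\qquad r'=r_i^-(\te_l).
$$
Then $e^{\la_i}=r/r'\ge1$. By Proposition \eqref{killed}, the point $z_l$ contributes the factor $r$ to $W^*/W$. Passing from $\cF'\cF'$ on the face to $FF$ at level $1$ gives the factor $(\Sigma_{ii}/2r)^2e^{\la_i}$, by the same proposition and \eqref{onewall}. The product of these factors is $\Sigma_{ii}^2/4r'$, as in \eqref{H}. Thus $W^\circ/W$ has a positive limit, and $W^*/W^\circ$ tends to the asserted integrand for $k=k'=0$.

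For general $k,k'$, add to each $z_l$ a fixed lattice vector that has the same sum as $k$ and vanishing $i_l$-th coordinate. Since $\te_l-\te_{l-1}$ is a multiple of $e_{i_l}$, the exponential factors in Proposition \eqref{killed} telescope to $e^{\te_0\cdot k-\te_m\cdot k'}$. By \eqref{compare}, the shifted weight is at most $CW$. Tours with bounded $\de$ are negligible before and after the shift, by Proposition \eqref{ridge}. Bounded convergence under the random tour of that proposition concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \eqref{main}]
(a) Now $M=[d]\setminus(I\cup J)$. If $M=\emptyset$, then $|u-v|\to\infty$ automatically. Since $F_{[d]}=\nabla_{I\cup J}F_M$, the formula results from inserting Proposition \eqref{transfer} into Lemma \eqref{exact}. We must justify the summation over $k$.

As $\la\ge0$, Proposition \eqref{transfer} and Lemma \eqref{profile} give
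$$
\limsup\frac{F_M(u+k,v+k)}{F_M(u,v)}\le C(1+|k|)^{2\kappa}\qquad(k\ge0),
$$
with $C$ independent of the sequence. This also applies to the sequences obtained by adding arbitrary, varying non-negative vectors to both $u$ and $v$. Choose $n$ with $2C(1+n)^{2\kappa}\le(3/2)^n$, and iterate in steps of size at most $n$. Far out in the sequence we get
$$
F_{[d]}(u+k,v+k)\le F_M(u+k,v+k)\le C'(3/2)^{|k|}F_M(u,v)
$$
for all $k\ge0$. Since $q_i\ge2$, dominated convergence applies.

We can attach to a path fixed loops at $u$ and $v$ that bring the coordinates in $I$ and $J$ down to $1$. Hence
\begin{equation}\label{pos}
F_{[d]}(u,v)\ge c\,F_M(u,v),
\end{equation}
and the limit is positive.

Finiteness of the support needs proof only with drift. We may assume $u/s\to\bar u$ and $v/s\to\bar v$. There are $s^{O(1)}$ lattice tours, and $W=s^{O(1)}e^{-L}$. So the rescaled random tour concentrates on the shortest tours from $\bar u$ to $\bar v$. Such a tour meets all $d$ faces, endpoints included, so it has a segment of non-zero displacement, say the $l$-th. All shortest tours with ordering $\tau$ and non-zero $l$-th segment have the same $\te_l$; otherwise their average would be shorter. By the reflection law, $\tau$ and $l$ determine $\te_0$.

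(b) Here $\te=\la=0$, and we have to identify $\cH$. For real $u,v$, let $\cH_t$ be the integral \eqref{H} over $\de\ge t$. Let $\mathcal B_t$ be the same integral with the additional factor $\de^{-\ep_0}$. By Proposition \eqref{ridge} and the comparison of cells with lattice tours, $\mathcal B_1/\mathcal B_2\to1$ uniformly in real $u,v\ge\1$ as $\varrho=\min_{i\in M}\min\{u_i,v_i\}\to\infty$.

The integrand is homogeneous. So for each $\ep>0$ we have $\mathcal B_{t/2}\le(1+\ep)\mathcal B_t$ whenever $t\le\min\{\de(u),\de(v),\varrho/C_\ep\}$. For small $\ep$ and such $t$,
$$
\cH_0-\cH_t\le\sum_{j\ge0}(2^{-j}t)^{\ep_0}\,\ep(1+\ep)^j\,\mathcal B_t\le C\ep\,\cH_t.
$$
Hence $\cH\sim\cH_0$ along our sequence. Also $\cH_0$ is continuous, and it is homogeneous of degree $3-d-m$.

Apply Propositions \eqref{transfer} and \eqref{killed} with $I=J=\emptyset$ and the given $M$. Locally uniformly in $u\ne v$ with positive coordinates, and along lattice points,
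$$
n^{m+d-3}F_M(nu,nv)\to\cH_0(u,v),\qquad n^{d-3}F(nu,nv)\to\cF(u,v).
$$
Sum $F_M=\nabla_MF$ over a box of shifts $(k,k)$, with $k$ supported in $M$ and sides of order $n$. The sum telescopes. In the limit, the integral of $\cH_0(u+k,v+k)$ over any box is the corresponding mixed difference of $\cF$. Thus $\cH_0=\prod_{i\in M}(\partial_{u_i}+\partial_{v_i})\cF$.

(c) We first show that a shortest tour from $\bar u$ to $\bar v$ has $\de(z)>0$. Otherwise, let $z_l$ be the first of $z_1,\dots,z_m$ whose set $N$ of vanishing coordinates has at least two elements. Let $z_l=\dots=z_{l'}$ be the maximal run of equal points; these differ from $\bar u$ and $\bar v$. Minimality under translations of the run shows that $\te=\te_{l-1}$ and $\te'=\te_{l'}$ agree outside $N$. If $\te\ne\te'$, then replacing the run by $z_l+tw$ and $z_l+tw'$, with $w,w'$ from Lemma \eqref{corner} and small $t$, shortens the tour. If $\te=\te'$, then $a_N(\te)=0$, so the $N$-coordinates of $z_{l-1}$ vanish too. This contradicts the choice of $l$, or $\bar u_{i_l}>0$ if $l=1$.

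So all segments are transversal to the faces at their ends. The Hessian of $\|\cdot\|$ vanishes only in the radial direction. Hence a vector $(\dot z_l)$ in the kernel of $L_\tau''$ has $\dot z_{l+1}-\dot z_l$ parallel to $z_{l+1}-z_l$. As $\dot z_0=0$ and $\dot z_l$ is tangent to its face, all $\dot z_l$ vanish. The convex function $L_\tau$ thus has a unique, non-degenerate minimum, which persists for $(u/s,v/s)$.

Near that tour, each segment moves away from the boundary linearly at both ends. So $\Psi'$ tends to a product of two factors, one for each end. They are $2|a_i|/\Sigma_{ii}$ on the face $i$, and the survival probabilities $\cV_{I,\te_0}(u)$ and $\wh\cV_{J,\te_m}(v)$ at the endpoints. With the constant in \eqref{H}, the face $i=i_l$ contributes $a_i^2/r_i^-=a_i(e^{\la_i}-1)$, evaluated at $\te_l$. Laplace's method now evaluates $\cH$ and $\nu_{u,v}$, and (a), applied along subsequences, gives (c).
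\end{proof}

\section{The Martin compactification}\label{martin}

The \emph{geometric compactification} of $\DL$ is its closure in $\prod_i\wh\T^i$. Call a sequence $y\to\infty$ \emph{regular} if the relative position $(u,v)$ of $o,y$ is regular and each $y_i$ has a limit $\eta_i\in\wh\T^i$. Every sequence tending to infinity has a regular subsequence. The geometric limit $\eta$ determines
$$
I=\{i:\eta_i\ne\om_i\}\quad\text{and}\quad I_0=I\cap J=\{i:\eta_i\in\T^i\}.
$$
The \emph{profile} of the sequence is the family $Y=(Y_\te)_{\te\in\Theta}$ of functions of $w\in\N^{I_0}$ given by
\begin{equation}\label{Y}
Y_\te(w)=\sum_\tau\frac{\nu(\tau,\te)\ D_{J\setminus I}\wh V_{J,\te^\tau}(w,v_{J\setminus I})}
{\cV_{I,\te}(u)\,\wh\cV_{J,\te^\tau}(v)\prod_{i\in M}(1-e^{-\la_i}/q_i)},
\end{equation}
and extended by zero. Only finitely many $Y_\te$ are non-zero. If $I_0=\emptyset$, they are just numbers. For $x\in\DL$, put $u_i(x)=1+\up(x_i,\eta_i)$ for $i\in I$ and $v_i(x)=1+\dn(x_i,\eta_i)$ for $i\in I_0$. Define
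$$
h_{\eta,Y}(x)=\prod_{i\in I}q_i^{\hor(x_i\cf\eta_i)}\ \sum_\te e^{\te\cdot\hor(x)}\,D_I[V_{I,\te}\otimes Y_\te]\bigl(u(x),v(x)\bigr).
$$

\begin{thm}\label{mart}
Along every regular sequence,
$$
K(x,y)\to h_{\eta,Y}(x)/h_{\eta,Y}(o).
$$
Two regular sequences have the same limit in the Martin compactification if and only if they have the same geometric limit and proportional profiles. Thus the Martin boundary is the set of pairs $(\eta,Y)$ given by \eqref{Y}, with $Y$ taken up to a factor, and it maps continuously onto the geometric boundary.
\end{thm}

\begin{proof}
Fix $x$. The relative position of $x,y$ is eventually $(u+k,v+k')$, where
$$
k'_i=\begin{cases}\hor(o_i\cf\eta_i)-\hor(x_i\cf\eta_i),&i\in I,\\0,&i\notin I,\end{cases}
\qquad k=k'+\hor(x).
$$
Since $\la_I=0$, we have $\te\cdot k-\te^\tau\cdot k'=\te\cdot\hor(x)$. Insert Proposition \eqref{transfer} into Lemma \eqref{exact}, with the domination established above. This shows that $G(x,y)/(q^{\1-v}\cH(u,v))$ tends to a constant multiple of $h(x)=h_{\eta,Y}(x)$, which proves the first assertion.

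We next recover $\eta$ from $h$. Define $f$ like $h$, with $\nabla_I$ in place of $D_I$. By \eqref{pos}, $f>0$. For a non-negative integer vector $k$ indexed by $I$, obtain $x^{(k)}$ by moving each $x_i$ along its horocycle so that $\up(x_i,\eta_i)$ increases by $k_i$. Then
\begin{equation}\label{hf}
h(x)=\sum_kf(x^{(k)}).
\end{equation}
Let $x_i$ vary on a horocycle, with the other coordinates fixed. If $i\notin I$, then $h$ is constant. If $i\in I$, then $h$ is strictly decreasing in $\up(x_i,\eta_i)$. Its maximum is then attained exactly at the ancestor of $\eta_i$ on that horocycle if there is one, and at the descendants of $\eta_i$ otherwise. This determines $\eta_i$.

Given $\eta$, taking differences in \eqref{hf} yields $f$. Summing to undo $\nabla_I$ yields the function
$$
x\mapsto\sum_\te e^{\te\cdot\hor(x)}\,V_{I,\te}(u(x))\,Y_\te(v(x)).
$$
Fix $v(x)=w$, and $u_i(x)=1$ for $i\in I\setminus I_0$. Then $\hor(x)$ can still be any lattice point of $E$ with large $I_0$-coordinates. Since $I_0\ne[d]$, we can let it tend to infinity along a ray on which the finitely many exponentials have distinct growth rates. The $V_{I,\te}$ are bounded below and grow at most polynomially. So the terms are linearly independent, and $h$ determines each $Y_\te(w)$.

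Finally, the Martin limit determines the geometric limit of every subsequence. This gives the continuous surjection.
\end{proof}

Without drift, the integrals disappear from this description.

\begin{cor}\label{cen}
Let the walk be centred. The Martin boundary points above a geometric boundary point $\eta$ correspond to the functions
$$
Y(w)=D_{J\setminus I}\wh V_{J,0}(w,n),\qquad w\in\N^{I_0},
$$
taken up to a factor. Here $J\ne[d]$ is any set with $J\cap I=I_0$, and $n\in\N^{J\setminus I}$ is arbitrary. In particular, there is just one such point if no $\eta_i$ is a vertex. The Martin compactification is the geometric one if and only if $d=2$.
\end{cor}

\begin{proof}
We have $\Theta=\{0\}$. All these $J$ and $n=v_{J\setminus I}$ occur, because the coordinates outside $I$, respectively $J$, can be sent to infinity with $|u|=|v|$. If $d=2$ and $I_0\ne\emptyset$, then necessarily $J=I_0$.

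Let $d\ge3$ and $I=I_0=\{1\}$. The choice $J=\{1\}$ gives a linear $Y$. The choice $J=\{1,2\}$, $n=1$ gives
$$
Y(w)=(1-q_2^{-1})\sum_{k\ge0}q_2^{-k}\,\wh V_{J,0}(w,1+k)\ge c\,w^{\gamma_J-1},
$$
by \eqref{hopf}. Since $\Sigma_{12}<0$, the quadrant becomes an acute wedge when the covariance is normalized. So $\gamma_J>2$, and the two profiles are not proportional.
\end{proof}

{\bf Simple random walk on Baumslag's group.} Let $d=3$, $q_i=q$ and $\al_{ij}=1/6$. The functions $V=\cV=\wh V$ are $1$, $w_i$ and $w_iw_j(w_i+w_j)$ for zero, one and two indices. If exactly one $\eta_i$ is a vertex, the profiles are
$$
Y(w)=w\quad\text{and}\quad Y(w)=w\Bigl(w+2n-1+\frac2{q-1}\Bigr),\qquad n\in\N.
$$
If two of the $\eta_i$ are vertices, then $J=I_0$. So the Martin boundary arises from the geometric one by replacing each point with exactly one vertex coordinate by a copy of $\N\cup\{\infty\}$.

\smallskip
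{\bf An example with drift.} Let $q_i=q$, and let $\al_{ij}$ be proportional to $\beta_i/\beta_j$ for a non-constant positive vector $\beta$. Take $u=v=n\1$ with $n\to\infty$. After a translation of $\te$, the function $\varphi$ is symmetric in its arguments. So all $d!$ orderings contribute equally in Theorem \eqref{main}(c), and
$$
K(x,y)\to\frac1{d!}\sum_\tau e^{\te_0(\tau)\cdot\hor(x)}.
$$
The initial tilts $\te_0(\tau)$ are distinct, because each of them determines its billiard path.

\section{Positive eigenfunctions}\label{eigen}

Let $\rho=1+\min\varphi$. For $t\ge\rho$, choose $\te$ with $1+\varphi(\te)=t$. Let $\widetilde G$ be the Green kernel for the weights $\widetilde\al_{ij}=\al_{ij}e^{\te_i-\te_j}/t$, which sum to $1$. As in \cite[\S6]{BW1}, conjugation gives
$$
\sum_np^{(n)}(x,y)\,t^{-n}=e^{\te\cdot(\hor(x)-\hor(y))}\,\widetilde G(x,y).
$$
The new walk is centred exactly when $t=\rho$. A centred walk has spectral radius $1$. Indeed, as in Lemma \eqref{exact}, its return probabilities are at least $c_R$ times those of the heights confined to a simplex of size $R$, and the spectral radius of the latter tends to $1$ as $R\to\infty$. So $\rho$ is the spectral radius of the original walk, and we obtain the following.

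\begin{cor}
For every $t\ge\rho$, the asymptotics of the resolvent and the Martin compactification for the eigenvalue $t$ are given by Theorems \eqref{main} and \eqref{mart} for the weights $\widetilde\al_{ij}$. Corollary \eqref{cen} applies when $t=\rho$.
\end{cor}

\section{A remark on the scope of the results}\label{open}

Theorems \eqref{main}(a) and \eqref{mart} cover all directions. With drift, however, the weights $\nu$ are defined as limits of the finite-dimensional integrals \eqref{H}. No integration is needed when $M=\emptyset$, and the integrals are evaluated in Theorem \eqref{main}(c) when $\min\{u_i,v_i\}\asymp s$ for all $i\in M$. We have no closed form in the remaining directions, and no list of the weight vectors that occur.

We also do not treat walks with longer steps. The explicit constants use that the heights cannot jump over a face. Lemma \eqref{corner} uses $\Sigma_{ij}<0$, which can fail for such walks.

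\begin{thebibliography}{99}
\bibitem{BNW} Bartholdi, L., Neuhauser, M., and Woess, W.: \emph{Horocyclic products of trees,} J. Eur. Math. Soc. {\bf 10} (2008) 771--816.
\bibitem{BW1} Brofferio, S., and Woess, W.: \emph{Green kernel estimates and the full Martin boundary for random walks on lamplighter groups and Diestel-Leader graphs,} Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 41} (2005) 1101--1123.
\bibitem{BW2} Brofferio, S., and Woess, W.: \emph{Positive harmonic functions for semi-isotropic random walks on trees, lamplighter groups, and DL-graphs,} Potential Anal. {\bf 24} (2006) 245--265.
\bibitem{DW1} Denisov, D., and Wachtel, V.: \emph{Random walks in cones,} Ann. Probab. {\bf 43} (2015) 992--1044.
\bibitem{DW2} Denisov, D., and Wachtel, V.: \emph{Harmonic measure in a multidimensional gambler's problem,} arXiv:2212.11526.
\bibitem{DHS} Diaconis, P., Houston-Edwards, K., and Saloff-Coste, L.: \emph{Gambler's ruin estimates on finite inner uniform domains,} arXiv:1906.04879.
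\bibitem{DRTW} Duraj, J., Raschel, K., Tarrago, P., and Wachtel, V.: \emph{Martin boundary of random walks in convex cones,} arXiv:2003.03647.
\bibitem{IR} Ignatiouk-Robert, I.: \emph{Asymptotics of the Green function of killed random walks in a cone of $\Z^d$,} arXiv:2310.10257.
\bibitem{KMT} Koml\'os, J., Major, P., and Tusn\'ady, G.: \emph{An approximation of partial sums of independent RV's, and the sample DF. I,} Z. Wahrsch. Verw. Gebiete {\bf 32} (1975) 111--131.
\bibitem{NS} Ney, P., and Spitzer, F.: \emph{The Martin boundary for random walk,} Trans. Amer. Math. Soc. {\bf 121} (1966) 116--132.
\bibitem{Pr} Pr\'ekopa, A.: \emph{On logarithmic concave measures and functions,} Acta Sci. Math. (Szeged) {\bf 34} (1973) 335--343.
\bibitem{Va} Varopoulos, N. Th.: \emph{Marches al\'eatoires et th\'eorie du potentiel dans les domaines lipschitziens,} C. R. Math. Acad. Sci. Paris {\bf 337} (2003) 615--618.
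\bibitem{Wb} Woess, W.: \emph{Random Walks on Infinite Graphs and Groups,} Cambridge University Press, 2000.
\bibitem{Wo} Woess, W.: \emph{Lamplighters, Diestel-Leader graphs, random walks, and harmonic functions,} Combin. Probab. Comput. {\bf 14} (2005) 415--433.
\end{thebibliography}
\end{document}
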